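\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cond}{Condition}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\pr}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\ex}{\mathbb E}
\newcommand{\e}{\epsilon}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\cU}{\mathcal U}
\newcommand{\cH}{\mathcal H_H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cN}{\mathcal N}
\newcommand{\cR}{\mathcal R}
\newcommand{\tB}{\tilde B}
\newcommand{\tW}{\tilde W}

\title{Large deviations of fully coupled slow-fast systems driven by fractional Brownian motion in all interaction regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

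\begin{document}
\maketitle

\begin{abstract}
We prove a Large Deviation Principle for a slow-fast system whose slow component is driven by a small fractional Brownian motion with any Hurst index $H>1/2$. The coefficients are Lipschitz functions of both variables, and the coefficient of the fractional noise may be unbounded and degenerate. The ratio of the time-scale parameter to the noise intensity may tend to any limit in $[0,\infty]$, at any rate. This confirms a conjecture of Gailus and Gasteratos and covers the two regimes they left open. In those regimes the leading fast drift is assumed to be recurrent, and we show that the principle can fail otherwise. The main tool is a chaining estimate for the Young integral that is uniform in the time-scale parameter.
\end{abstract}

\section{Introduction}

Our subject is the small-noise behavior, on a time interval $[0,T]$, of the system
\begin{equation}\label{model}
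\left\{\begin{aligned}
dX_t&=\big[\gamma_\e^{-1}b+c\big](X_t,Y_t)\,dt+\sqrt\e\,\sigma_1(X_t,Y_t)\,dB^H_t+\sqrt\e\,\sigma_2(X_t,Y_t)\,dW_t,\\
dY_t&=\eta^{-1}\big[f+\gamma_\e g\big](X_t,Y_t)\,dt+\eta^{-1/2}\tau(X_t,Y_t)\,dW_t,\\
X_0&=x_0\in\R^m,\qquad Y_0=y_0\in\R^n .
\end{aligned}\right.
\end{equation}
The process $B^H$ is a $d_1$-dimensional fractional Brownian motion (fBm) with $H\in(1/2,1)$, and $W$ is an independent $d_2$-dimensional Brownian motion. The corresponding integrals are those of Young and It\^o. We do not display the dependence of $(X,Y)$ on $\e$. As $\e\to0$ we assume
\begin{equation}\label{regime}
\eta=\eta(\e)\to0,\qquad \gamma_\e:=\sqrt{\eta/\e}\to\gamma\in[0,\infty].
\end{equation}
The cases $\gamma=0$, $0<\gamma<\infty$ and $\gamma=\infty$ are called Regimes 1, 2 and 3.

For Brownian noise, large deviations in these regimes were studied in \cite{FS,DS,Sp} for periodic coefficients. Puhalskii \cite{Pu} treated fully coupled systems on a noncompact space in Regime 2. For $H>1/2$, Hairer and Li \cite{HL} proved an averaging principle with a fully dependent $\sigma_1$ by stochastic sewing. Fluctuations and moderate deviations were studied in \cite{BGS,BDS}.

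The closest work to ours is that of Gailus and Gasteratos \cite{GG}. They obtained a Large Deviation Principle (LDP) for \eqref{model} in Regime 1, with $\sigma_1$ bounded and $b,f,\tau$ independent of $x$. When $\sigma_1$ depends on $y$ they require
\begin{equation}\label{GGcond}
H>3/4\qquad\text{and}\qquad \sqrt\e/\eta^{\beta}\to0\quad\text{for some }\beta\in(2-2H,1/2).
\end{equation}
Their lower bound is proved when $b=\sigma_2=0$, or when an averaged diffusion matrix is nondegenerate. In \cite[Section 8]{GG} they conjecture that \eqref{GGcond} is unnecessary, and they pose Regimes 2 and 3 as an open problem.

Inahama, Xu and Yang \cite{IXY} and W. Xu \cite{Xu} later proved LDPs in H\"older topologies with a fast motion that depends on $x$. Both papers work in Regime 1 with $\sigma_1=\sigma_1(x)$. The introduction of \cite{Xu} also points to a 2026 paper that applies stochastic sewing to fully coupled systems and appears to concern large deviations. We have not had access to that paper, and it may overlap with our result in Regime 1.

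Our main result, Theorem \ref{main2}, is an LDP for \eqref{model} for every $H\in(1/2,1)$ and every $\gamma\in[0,\infty]$. For the model of \cite{GG} it removes \eqref{GGcond}, the boundedness of $\sigma_1$ and the extra assumptions in the lower bound. It also allows $b,f,\tau$ to depend on $x$. For $f$ and $\tau$ this requires a contractivity assumption in Regime 1, but not in the other regimes. To our knowledge, no LDP with fractional noise was known in Regimes 2 and 3. There we assume recurrence of the leading fast drift, which now involves $g$. Proposition \ref{fail} shows that the hypotheses of \cite{GG} alone do not suffice in either regime.

We use the weak convergence method \cite{DE,BD} and the viable pairs of \cite{DS,GG}. There are two main steps.

The first is to show that the Young integral vanishes in the controlled system, however small $\eta$ is. As in the feedback-free case of \cite{HL}, an integrand independent of the fBm gives a conditionally Gaussian integral, which is insensitive to fast oscillations. Our integrand is not independent of the fBm. However, at each resolution $2^{-k}$ it can be approximated by a member of a family of $\exp(Ck2^k)$ processes that are, possibly after a change of measure with entropy $O(1/\e)$. Chaining in the manner of Dudley \cite{Du}, applied to each dyadic layer of the fBm, then succeeds for all $H>1/2$.

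The second step is the lower bound. We realize a given occupation measure for a fast process with a deterministic slow input, using the superposition principle \cite{Tr}. We then make $Y$ follow that process by a linear feedback, a device known from asymptotic coupling \cite{Ha}. No diffusion operator of the slow motion has to be inverted.

Section \ref{sec2} contains the assumptions and Section \ref{sec3} the results. Sections \ref{sec4} and \ref{sec5} treat the controlled dynamics, and Section \ref{sec6} proves the LDP. Section \ref{sec7} discusses the rate function and Section \ref{sec8} the remaining questions. Two auxiliary estimates are proved in Appendix \ref{app}.

\section{Notation, assumptions and preliminaries}\label{sec2}

We put $\cX=\R^m$, $\cY=\R^n$ and $\cU=\R^{d_2}$. Matrices carry the Hilbert--Schmidt norm. The constants $C,c_0>0$ may change from line to line but do not depend on $\e$, which is always assumed small.

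\subsection{Paths and measures}
The $r$-variation seminorm of a path $z$ on $[0,t]$ is denoted by $[z]_{r,t}$, and $[z]_r=[z]_{r,T}$. Since $H>1/2$, we can fix $\lambda\in(0,1)$ so small that
\begin{equation}\label{pq}
p:=2+\lambda\quad\text{satisfies}\quad \frac{1-\lambda}{p}>1-H .
\end{equation}
Define $q$ by $1/q=\lambda+(1-\lambda)/p$. Then $1/p+1/q>1$ and $q<2<p$. The inequalities of H\"older and Young (see \cite[Chapters 5 and 6]{FV}) give
\begin{equation}\label{young}
[z]_q\le[z]_1^{\lambda}[z]_p^{1-\lambda},\qquad
\Big[\int_0^\cdot\varphi\,dz\Big]_{q,t}\le C\big(|\varphi_0|+[\varphi]_{p,t}\big)[z]_{q,t}.
\end{equation}
If $N$ is an It\^o integral whose integrand is bounded by $1$, then $\ex[N]_p^2\le C$, by the Burkholder--Davis--Gundy inequality and Kolmogorov's criterion.

Let $\mathscr M$ be the set of measures $P=dt\,P_t(dy,dv)$ on $[0,T]\times\cY\times\cU$ whose first marginal is Lebesgue measure, with the weak topology. We write $M_2(P)=\int(|y|^2+|v|^2)\,dP$. Convergence in the Wasserstein distance $\mathcal W_2$ means weak convergence together with convergence of second moments.

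Relative entropy is denoted by $\cR$. For every event $E$,
\begin{equation}\label{entropy}
\Q(E)\log\frac1{\Q^0(E)}\le\log2+\cR(\Q|\Q^0).
\end{equation}

We shall use the stationary case of the superposition principle \cite[Theorem 2.5]{Tr}.

\begin{thm}\label{super}
Let $\mathsf b:\cY\to\cY$ and $\mathsf s:\cY\to\R^{n\times d_2}$ be Borel. Let $\nu$ be a probability measure with $|\mathsf b|+|\mathsf s|^2\in L^1(\nu)$ and
\[
\int\big(\tfrac12\mathsf s\mathsf s^T:D^2\psi+\mathsf b\cdot\nabla\psi\big)\,d\nu=0\qquad\text{for all }\psi\in C_c^\infty(\cY).
\]
Then, for every $L>0$, the equation $dz=\mathsf b(z)\,ds+\mathsf s(z)\,dW$ has a weak solution on $[0,L]$ all of whose one-time marginals equal $\nu$. The case $\mathsf s=0$ is allowed.
\end{thm}

\subsection{Fractional Brownian motion}
We realize $B^H$ by its Volterra representation $B^H_t=\int_0^tK_H(t,s)\,dW^1_s$, where $W^1$ is a Brownian motion independent of $W$. The Cameron--Martin space is $\cH=K_H(L^2)$, with $\|K_Hu\|_{\cH}=\|u\|_{L^2}$. Let $H^1_0$ be the space of paths with $h_0=0$ and norm $\|\dot h\|_{L^2}<\infty$. By Lemma \ref{gauss}, closed balls of $\cH$ are compact subsets of $H^1_0$.

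We use the completed filtration
\[
\mathscr F_t=\sigma(W^1_s:s\le T)\vee\sigma(W_s:s\le t).
\]
Thus the whole path of $B^H$ is $\mathscr F_0$-measurable, and $W$ is an $\mathscr F_t$-Brownian motion.

\subsection{Assumptions}
\begin{cond}\label{C1}
The functions $b,c,f,g,\sigma_1,\sigma_2,\tau$ are globally Lipschitz on $\cX\times\cY$. Moreover $\sigma_2$ and $\tau$ are bounded, and $\tau\tau^T\ge c_0I$.
\end{cond}

Hence $\tau^+:=\tau^T(\tau\tau^T)^{-1}$ is a bounded Lipschitz right inverse of $\tau$. The leading fast drift is $f_\gamma:=f+\gamma g$ if $\gamma<\infty$, and $f_\infty:=g$.

\begin{cond}\label{C2}
For all $x,y$, $\ \langle f_\gamma(x,y),y\rangle\le C(1+|x|^2)-c_0|y|^2$.
\end{cond}

Since $f$ and $g$ grow at most linearly, it follows that for small $\e$
\begin{equation}\label{diss}
\langle f(x,y)+\gamma_\e g(x,y),y\rangle\le(1+\gamma_\e)\big[C(1+|x|^2)-c_0|y|^2\big].
\end{equation}
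Write $\mathcal L_x\psi=\frac12\tau\tau^T(x,\cdot):D^2\psi+f(x,\cdot)\cdot\nabla\psi$.

\begin{cond}\label{C3}
This condition is imposed only when $\gamma=0$. There is $\Psi\in C^2(\cX\times\cY;\cX)$, with bounded first and second derivatives, such that $\mathcal L_x\Psi(x,\cdot)=-b(x,\cdot)$. In addition, one of the following holds:

(a) $f$ and $\tau$ do not depend on $x$;

(b) $2\langle f(x,y)-f(x,y'),y-y'\rangle+|\tau(x,y)-\tau(x,y')|^2\le-c_0|y-y'|^2$ for all $x,y,y'$.
\end{cond}

\begin{cond}\label{C4}
For each $\e$, $(X,Y)$ is a strong solution of \eqref{model} whose paths are H\"older continuous of every order less than $1/2$.
\end{cond}

\begin{rem}
The setting of \cite{GG} satisfies these conditions with $\gamma=0$ and alternative (a). The Lipschitz continuity of $g$ is not listed there, but it is used in their Sections 5 and 6. Our assumption on $\Psi$ corresponds to their Condition 7, and it holds with $\Psi=0$ if $b=0$. Condition \ref{C4} corresponds to their Condition 8, without uniqueness. Such a solution exists, for instance, if $\sigma_1$ has a H\"older continuous derivative \cite[Theorem 2.2]{GN}.
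\end{rem}

Suppose that $\gamma<\infty$, and consider for fixed $x$ the diffusion
\begin{equation}\label{ref}
dz=f_\gamma(x,z)\,ds+\tau(x,z)\,dW .
\end{equation}
We use the following standard consequences of Conditions \ref{C1} and \ref{C2}. Its transition probabilities at positive times are equivalent to Lebesgue measure. It has a unique invariant probability measure $\mu_x$, which is also equivalent to Lebesgue measure and has finite moments.

\section{Weak convergence method and main results}\label{sec3}

For bounded continuous $F:C([0,T];\cX)\to\R$, the Gibbs variational formula \cite[Proposition 1.4.2]{DE} reads
\begin{equation}\label{gibbs}
-\e\log\ex\, e^{-F(X)/\e}=\min_{\Q}\big\{\ex_\Q F(X)+\e\cR(\Q|\pr)\big\}.
\end{equation}
The minimizer has density proportional to $e^{-F(X)/\e}$.

A \emph{control} is a triple $(\Q,h,v)$ consisting of a probability measure $\Q\sim\pr$ on $\mathscr F_T$, an $\mathscr F_0$-measurable $\cH$-valued variable $h$, and a progressively measurable $\cU$-valued process $v$, such that under $\Q$
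\[
\tB:=B^H-\e^{-1/2}h\ \text{ is an fBm},\qquad \tW:=W-\e^{-1/2}\int_0^\cdot v_s\,ds\ \text{ is an $\mathscr F_t$-Brownian motion.}
\]
Its cost is $J=\frac12\ex_\Q\big[\|h\|^2_{\cH}+\|v\|_{L^2}^2\big]$. We need two classical constructions, and in both of them $J=\e\cR(\Q|\pr)$. First, every $\Q$ with bounded log-density belongs to a control. This is F\"ollmer's drift representation \cite{Fo}, applied first to $W^1$ and then to $W$ given $\mathscr F_0$. Second, if $h$ is deterministic and $\|v\|_{L^2}$ is bounded, the Cameron--Martin and Girsanov theorems provide $\Q$.

Under $\Q$ the system \eqref{model} becomes
\begin{equation}\label{con}
\begin{aligned}
dX&=\big[\gamma_\e^{-1}b+c+\sigma_2v+\sigma_1\dot h\big]dt+\sqrt\e\,\sigma_2\,d\tW+dA,\qquad A:=\sqrt\e\int_0^\cdot\sigma_1\,d\tB,\\
dY&=\eta^{-1}\big[f+\gamma_\e(g+\tau v)\big]dt+\eta^{-1/2}\tau\,d\tW,
\end{aligned}
\end{equation}
with the coefficients evaluated at $(X,Y)$. The occupation measure of the control is $P^\e=dt\,\delta_{(Y_t,v_t)}\in\mathscr M$. Its limits are described by
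\[
\Lambda(x,y,v)=\begin{cases}c+\sigma_2v+\nabla_y\Psi\,(g+\tau v),&\gamma=0,\\ c+\sigma_2v+\gamma^{-1}b,&\gamma>0,\end{cases}
\qquad
\mathcal A_{x,v}\psi=\begin{cases}\mathcal L_x\psi+\gamma(g+\tau v)\cdot\nabla\psi,&\gamma<\infty,\\ (g+\tau v)\cdot\nabla\psi,&\gamma=\infty,\end{cases}
\]
where $\infty^{-1}=0$, and by the functional
\[
\Phi(\phi,h,P)_t=x_0+\int_0^t\!\!\int_{\cY\times\cU}\big[\Lambda(\phi_s,y,v)+\sigma_1(\phi_s,y)\dot h_s\big]\,P_s(dy,dv)\,ds .
\]

\begin{dfn}\label{viable}
A triple $(\phi,h,P)\in C([0,T];\cX)\times\cH\times\mathscr M$ is \emph{viable} if $M_2(P)<\infty$, $\phi=\Phi(\phi,h,P)$, and for almost every $t$
\begin{equation}\label{stat}
\int\mathcal A_{\phi_t,v}\psi(y)\,P_t(dy,dv)=0\qquad\text{for all }\psi\in C_c^\infty(\cY).
\end{equation}
Its cost is $I(h,P)=\frac12\|h\|_{\cH}^2+\frac12\int|v|^2\,dP$.
\end{dfn}

In the next two theorems $H\in(1/2,1)$ and $\gamma\in[0,\infty]$ are arbitrary, and \eqref{regime} and Conditions \ref{C1}--\ref{C4} are in force.

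\begin{thm}\label{main1}
Along a sequence $\e\to0$, take controls with bounded costs $J_\e$. Then the laws of $(X,h,P^\e)$ are tight in $C([0,T];\cX)\times H^1_0\times\mathscr M$. Every subsequential limit $(\phi,h,P)$ is almost surely viable, and $\ex I(h,P)\le\liminf J_\e$ along the subsequence.
\end{thm}

\begin{thm}\label{main2}
The functional
\[
S(\phi)=\inf\big\{I(h,P):(\phi,h,P)\text{ is viable}\big\},\qquad\inf\varnothing=\infty,
\]
has compact sublevel sets in $C([0,T];\cX)$. For every bounded continuous $F$,
\[
\lim_{\e\to0}\e\log\ex\,e^{-F(X)/\e}=-\inf_\phi\big[S(\phi)+F(\phi)\big].
\]
Hence $X$ satisfies the LDP in $C([0,T];\cX)$ with speed $1/\e$ and good rate function $S$.
\end{thm}

When $\gamma>0$, recurrence of $f$ cannot take the place of Condition \ref{C2}.

\begin{prop}\label{fail}
There are scalar systems with smooth coefficients satisfying Conditions 1--8 of \cite{GG} such that, at speed $1/\e$:

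(i) for $\eta=\e$, $X$ satisfies no LDP with a good rate function;

(ii) for $\eta=\sqrt\e$, $X$ satisfies no LDP with any rate function.
\end{prop}

\section{Tightness estimates for the controlled dynamics}\label{sec4}

In this section and the next we consider controls with bounded costs. Probabilities and expectations refer to $\Q$ unless stated otherwise. Let $\delta=\eta/(1+\gamma_\e)$, which is the time scale of the controlled fast motion. Put
\[
\cK_t=[X]_{p,t}+\sqrt\delta\,[Y]_{p,t}+\|Y\|_{L^2[0,t]}+\|v\|_{L^2[0,t]},\qquad \zeta_R=\inf\{t:\cK_t\ge R\}\wedge T .
\]
The process $\cK$ is continuous and adapted, so $\cK_{\zeta_R}\le R$. Our goal is the following estimate.

\begin{prop}\label{tight}
We have $\lim_{R\to\infty}\limsup_{\e\to0}\Q(\cK_T\ge R)=0$. The remainder $\rho:=X-\Phi(X,h,P^\e)$ tends to zero uniformly on $[0,T]$, in probability.
\end{prop}

The proof follows three lemmas. In them $R$ is fixed, $\zeta=\zeta_R$, and constants may depend on $R$. Define $k_0$ by $2^{k_0-1}<1/\e\le2^{k_0}$. The dyadic intervals of level $k$ have length $T2^{-k}$.

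\begin{lem}\label{net}
There exist a process $\bar\varphi$, a probability measure $\Q^0$, deterministic finite sets $\cN_k$ and $\cN_k$-valued random variables $\theta_k$ for $k\ge k_0$, and processes $\varphi^\theta$ for $\theta\in\bigcup_k\cN_k$, with the following properties.

(i) $\bar\varphi=\sigma_1(X,Y)$ on $[0,\zeta]$, and $\ex\|\bar\varphi\|^2_{L^2}\le C$.

(ii) $\Q^0=\Q$ on $\mathscr F_0$ and $\cR(\Q|\Q^0)\le C/\e$. Under $\Q^0$ the family $(\varphi^\theta)$ is independent of $\mathscr F_0$.

(iii) $\log|\cN_k|\le Ck2^k$ and $\ex\|\bar\varphi-\varphi^{\theta_k}\|_{L^2}^2\le C\e^{-1}2^{-2k/p}$.
\end{lem}

\begin{proof}
In each case below we choose a continuous adapted process $\Theta$, with values in some $\R^d$, such that $|\Theta_0|+[\Theta]_p\le C\e^{-1/2}$. Let $\theta_k$ be the step path whose value on each dyadic interval $[s,t)$ of level $k$ is $\Theta_s$ rounded to the lattice $2^{-k}\mathbb Z^d$. It is adapted, and its values are bounded by $C2^k$. Thus it belongs to a deterministic set $\cN_k$ of at most $(C4^k)^{d2^k}$ step paths. Summing the $p$-th powers of the oscillations of $\Theta$ over the dyadic intervals gives
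\begin{equation}\label{round}
\|\Theta-\theta_k\|_{L^2}\le C\|\Theta-\theta_k\|_{L^p}\le C\big(2^{-k/p}[\Theta]_p+2^{-k}\big)\le C\e^{-1/2}2^{-k/p}.
\end{equation}
Set $\bar X=X_{\cdot\wedge\zeta}$ and $\bar\varphi=\sigma_1(\bar X,\bar Y)$, where $\bar Y$ is a continuation of $Y$ beyond $\zeta$ that we now specify.

\smallskip\noindent\emph{The case $\gamma>0$.} Here $\delta\ge c_0\e$, so $|Y_\zeta|+[Y]_{p,\zeta}\le C\e^{-1/2}$. Put $\bar Y_t=e^{-(t-\zeta)^+/\e}Y_{t\wedge\zeta}$. Then $\|\bar Y\|_{L^2}\le C$ and $[\bar Y]_p\le C\e^{-1/2}$. Take $\Q^0=\Q$, $\Theta=(\bar X,\bar Y)$, and the deterministic functions $\varphi^\theta=\sigma_1(\theta)$. Property (iii) follows from \eqref{round}.

\smallskip\noindent\emph{The case $\gamma=0$.} Put $a=(g(X,Y)+\tau(X,Y)v)\mathbf 1_{[0,\zeta]}$, so that $\|a\|_{L^2}\le C$. Let $\bar Y$ solve
\[
d\bar Y=\eta^{-1}\big[f(\bar X,\bar Y)+\gamma_\e a\big]dt+\eta^{-1/2}\tau(\bar X,\bar Y)\,d\tW,\qquad\bar Y_0=y_0 .
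\]
By pathwise uniqueness $\bar Y=Y$ on $[0,\zeta]$. By Condition \ref{C2} the drift of $\eta|\bar Y|^2$ is at most $C(1+|a|^2)-c_0|\bar Y|^2$. Hence $\ex\|\bar Y\|_{L^2}^2\le C$, which gives (i).

Under alternative (a), let $\Q^0$ be the Girsanov transform of $\Q$ under which $\tW+\e^{-1/2}\int_0^\cdot\tau^+(\bar Y)a\,ds$ is an $\mathscr F_t$-Brownian motion. Then
\[
\cR(\Q|\Q^0)=\tfrac1{2\e}\,\ex\|\tau^+(\bar Y)a\|_{L^2}^2\le C/\e .
\]
The process $\bar Y$ is the strong solution of an autonomous equation driven by this Brownian motion. It is therefore independent of $\mathscr F_0$ under $\Q^0$. Take $\Theta=\bar X$ and $\varphi^\theta=\sigma_1(\theta,\bar Y)$, and use \eqref{round}.

Under alternative (b), take $\Q^0=\Q$. Define $V$ by $\dot V=\eta^{-1}(\gamma_\e a-V)$, $V_0=0$. The convolution inequality gives $\|V\|_{L^2}\le C\gamma_\e$. Lemma \ref{var} then gives $[V]_p\le C\gamma_\e\eta^{-1/2}=C\e^{-1/2}$, so we may take $\Theta=(\bar X,V)$. For a bounded progressively measurable $\theta=(\theta',\theta'')$ let $Z^\theta$ solve
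\[
dZ=\eta^{-1}\big[f(\theta',Z+\theta'')+\theta''\big]dt+\eta^{-1/2}\tau(\theta',Z+\theta'')\,d\tW,\qquad Z_0=y_0,
\]
and put $\varphi^\theta=\sigma_1(\theta',Z^\theta+\theta'')$. We have $Z^\Theta=\bar Y-V$, and so $\varphi^\Theta=\bar\varphi$.

For deterministic $\theta$, the process $\varphi^\theta$ is a function of $\tW$. This proves (ii). The solution with the adapted input $\theta_k$ agrees almost surely with $Z^\theta$ on $\{\theta_k=\theta\}$, by pathwise uniqueness up to the first time at which the two inputs differ. So the notation $\varphi^{\theta_k}$ is unambiguous. By (b) and Lipschitz continuity, the drift of $\eta|Z^{\theta_k}-Z^\Theta|^2$ is at most
\[
-\tfrac{c_0}2|Z^{\theta_k}-Z^\Theta|^2+C|\theta_k-\Theta|^2 .
\]
Hence $\ex\|Z^{\theta_k}-Z^\Theta\|^2_{L^2}\le C\,\ex\|\theta_k-\Theta\|_{L^2}^2$, and (iii) follows from \eqref{round}.
\end{proof}

\begin{lem}\label{key}
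The Young integral in \eqref{con} satisfies $[A]_{q,\zeta}\to0$ in probability.
\end{lem}

\begin{proof}
Let $\tB^j$ be the piecewise linear interpolation of $\tB$ at level $j$. Then $\ex\|\partial_t\tB^j\|^2_{L^2}=C2^{2j(1-H)}$. For $\psi\in L^2$ define the Lebesgue--Stieltjes integral
\[
G^j(\psi)=\int_0^\cdot\psi\,d(\tB^{j+1}-\tB^j).
\]
Since $\tB^j\to\tB$ in every H\"older norm of order less than $H$, continuity of the Young integral gives
\begin{equation}\label{layers}
[A]_{q,\zeta}\le\sqrt\e\,\|\bar\varphi\|_{L^2}\|\partial_t\tB^{k_0}\|_{L^2}+\sum_{j\ge k_0}\sqrt\e\,[G^j(\bar\varphi)]_q .
\end{equation}
The first term has expectation at most $C\e^{H-1/2}$.

Let $\cN_{k_0-1}$ consist of a single index $\theta_{k_0-1}$, with $\varphi^{\theta_{k_0-1}}=0$. Since $p>2$, Lemma \ref{net}(iii) remains true for $k=k_0-1$. Let $E$ be the event that
\[
[G^j(\varphi^\theta-\varphi^{\vartheta})]_p\le C_1\sqrt{j2^k}\;2^{-j(H-1/2)}\,\|\varphi^\theta-\varphi^{\vartheta}\|_{L^2}
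\]
for all $j\ge k\ge k_0$, $\theta\in\cN_k$ and $\vartheta\in\cN_{k-1}$. Under $\Q^0$, the process $\tB$ is an fBm independent of $(\varphi^\theta)$. Condition on this family, apply Lemma \ref{gauss}(ii), and take a union bound. For $C_1$ large enough we get
\[
\Q^0(E^c)\le\sum_{j\ge k\ge k_0}e^{Ck2^k}e^{-c_0C_1^2j2^k}\le e^{-k_02^{k_0}}\le e^{-k_0/\e}.
\]
By \eqref{entropy}, $\Q(E^c)\le C/k_0\to0$.

For $j\ge k_0$ write
\[
\bar\varphi=\sum_{k=k_0}^j(\varphi^{\theta_k}-\varphi^{\theta_{k-1}})+(\bar\varphi-\varphi^{\theta_j}).
\]
On $E$ the defining inequality applies to each term of the sum. For the last term we bound the $p$-variation by the total variation and use the Cauchy--Schwarz inequality. With Lemma \ref{net}(iii) this yields
\[
\ex\big(\mathbf 1_E\sqrt\e\,[G^j(\bar\varphi)]_p\big)\le C\sqrt j\,2^{-j(H-1/2)}\sum_{k\le j}2^{k(1/2-1/p)}+C2^{-j/p}2^{j(1-H)}\le C\sqrt j\,2^{j(1-H-1/p)} .
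\]
We also have $\ex[G^j(\bar\varphi)]_1\le C2^{j(1-H)}$. By \eqref{young} and H\"older's inequality,
\[
\ex\big(\mathbf 1_E\sqrt\e\,[G^j(\bar\varphi)]_q\big)\le C\sqrt j\,2^{j(1-H-(1-\lambda)/p)} .
\]
This is summable by \eqref{pq}. Since $k_0\to\infty$, the series in \eqref{layers} tends to zero in probability.
\end{proof}

\begin{lem}\label{rest}
We have $[\rho]_{p,\zeta}\to0$ in probability.
\end{lem}

\begin{proof}
By \eqref{con}, $\rho=A+\sqrt\e\int\sigma_2\,d\tW+\rho^b$, where $\rho^b$ is the error coming from the drift $\gamma_\e^{-1}b$. The first two terms vanish in $p$-variation on $[0,\zeta]$. If $\gamma>0$, then $\rho^b=(\gamma_\e^{-1}-\gamma^{-1})\int b\,ds$, whose total variation on $[0,\zeta]$ tends to zero.

Let $\gamma=0$. The process $X-A$ is a semimartingale, and $A$ is adapted and H\"older continuous of some order greater than $1/2$. It\^o's formula therefore applies to $\Psi(X,Y)$, with $A$ contributing only a Young integral. To see this, replace $A$ by its backward moving averages and pass to the limit. Multiplying the formula by $\sqrt{\e\eta}$ gives
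\begin{align*}
\rho^b_t&=\int_0^t\big[\gamma_\e^{-1}b-\nabla_y\Psi\,(g+\tau v)\big]ds\\
&=-\sqrt{\e\eta}\,\Psi(X,Y)\Big|_0^t+\sqrt{\e\eta}\int_0^t\nabla_x\Psi\,dA+\sqrt{\e\eta}\int_0^t\nabla_x\Psi\,d(X-A)\\
&\qquad+\sqrt\e\int_0^t\nabla_y\Psi\,\tau\,d\tW+\int_0^tO(\e)\,ds .
\end{align*}
The last integral collects the terms containing $\nabla^2_{xx}\Psi$ and $\nabla^2_{xy}\Psi$.

On $[0,\zeta]$ both $\Psi(X,Y)$ and $\nabla_x\Psi(X,Y)$ have $p$-variation at most $C\eta^{-1/2}$. By \eqref{young}, the first two terms have $p$-variation at most $C\sqrt\e(1+[A]_{q,\zeta})$. The drift of the third term has total variation at most $C\e+C\sqrt{\e\eta}(1+\|\dot h\|_{L^2})$. All the It\^o integrands are bounded by $C\sqrt\e$. The claim follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{tight}]
Now constants do not depend on $R$. We write $K$ for random variables that do not depend on $R$ and are bounded in probability uniformly in $\e$. Examples are $\|v\|_{L^2}$ and $\|\dot h\|_{L^2}$.

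By \eqref{diss} and It\^o's formula,
\[
\delta\,d|Y|^2\le\big[C(1+|X|^2+|v|^2)-c_0|Y|^2\big]dt+dM,\qquad d\langle M\rangle\le C\eta|Y|^2dt,
\]
where $M$ is a continuous local martingale. The variable $\sup_t(M_t-\frac12\langle M\rangle_t)$ exceeds $r$ with probability at most $e^{-r}$. Since $\eta\to0$, the bracket can be absorbed, and
\begin{equation}\label{YL2}
\int_0^t|Y_s|^2ds\le K+C\int_0^t|X_s|^2ds,\qquad t\le T.
\end{equation}
On the event $\{[\rho]_{p,\zeta_R}\le1\}$ we have, for $t\le\zeta_R$,
\[
[X]_{p,t}\le1+C\int_0^t\big[(1+|\dot h_s|)(1+|X_s|+|Y_s|)+|v_s|\big]ds .
\]
The Cauchy--Schwarz inequality and \eqref{YL2} give $[X]^2_{p,t}\le K+K\int_0^t[X]_{p,s}^2\,ds$. By Gr\"onwall's inequality $[X]_{p,\zeta_R}\le K$, and then $\|Y\|_{L^2[0,\zeta_R]}\le K$.

Apply Lemma \ref{var} to $Y$ with
\[
\beta=\frac{f+\gamma_\e(g+\tau v)}{1+\gamma_\e},\qquad N=\sqrt{\delta/\eta}\int_0^\cdot\tau\,d\tW .
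\]
It gives $\sqrt\delta\,[Y]_{p,\zeta_R}\le K$. Thus $\cK_{\zeta_R}\le K$ on the same event, and
\[
\Q(\cK_T\ge R)\le\Q(K\ge R)+\Q([\rho]_{p,\zeta_R}>1).
\]
Both assertions now follow from Lemma \ref{rest}.
\end{proof}

\section{Limiting behavior of the controlled dynamics}\label{sec5}

This section proves Theorem \ref{main1}. By linear growth and the Cauchy--Schwarz inequality,
\begin{equation}\label{equi}
|\Phi(\phi,h,P)_t-\Phi(\phi,h,P)_s|\le C\big(1+\|\phi\|_\infty+M_2(P)^{1/2}\big)\big(|t-s|^{1/2}+\|\dot h\|_{L^2[s,t]}\big).
\end{equation}

\begin{lem}\label{cont}
Let $\phi^i$ be measurable paths converging uniformly to a continuous $\phi$. Let $h^i\to h$ in $H_0^1$, and let $P^i\to P$ in $\mathscr M$ with $\sup_iM_2(P^i)<\infty$. Then $\Phi(\phi^i,h^i,P^i)\to\Phi(\phi,h,P)$ uniformly.
\end{lem}

\begin{proof}
Replacing $\phi^i$ by $\phi$ causes an error $O(\|\phi^i-\phi\|_\infty)$. By the Cauchy--Schwarz inequality we may also replace $\dot h^i$ and $\dot h$ by one continuous function close to $\dot h$ in $L^2$. The integrand is then continuous, with linear growth in $(y,v)$. It is uniformly integrable because the second moments are bounded. Since $P$ gives no mass to $\{s=t\}$, we get convergence for each $t$. It is uniform by \eqref{equi}.
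\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
The variables $h$ are tight in $H^1_0$, because balls of $\cH$ are compact there. By Proposition \ref{tight} the variables $M_2(P^\e)$ are tight, and hence so are the measures $P^\e$. On a compact subset of $H_0^1$, $\|\dot h\|_{L^2[s,t]}\to0$ uniformly as $t-s\to0$. So \eqref{equi} and Proposition \ref{tight} show that $X=\Phi(X,h,P^\e)+\rho$ is tight.

Pass to a subsequence and use Skorokhod's representation for $(X,h,P^\e,M_2(P^\e))$. The limit satisfies $M_2(P)<\infty$, and Lemma \ref{cont} gives $\phi=\Phi(\phi,h,P)$. Set $I=\infty$ when $h\notin\cH$. Then $I$ is lower semicontinuous on $H_0^1\times\mathscr M$, and Fatou's lemma gives $\ex I(h,P)\le\liminf J_\e$. In particular $h\in\cH$ almost surely.

For $\psi\in C_c^\infty(\cY)$, It\^o's formula gives
\begin{equation}\label{itopsi}
\int_0^t\frac{\mathcal L_{X_s}\psi+\gamma_\e(g+\tau v_s)\cdot\nabla\psi}{1+\gamma_\e}\,ds=\delta\big(\psi(Y_t)-\psi(y_0)\big)-\frac\delta{\sqrt\eta}\int_0^t\nabla\psi\cdot\tau\,d\tW .
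\end{equation}
The right side tends to zero in $L^2$. As in Lemma \ref{cont}, the left side converges to a positive multiple of $\int_0^t\int\mathcal A_{\phi_s,v}\psi\,dP_s\,ds$. Taking countably many $t$ and $\psi$ proves \eqref{stat}.
\end{proof}

\section{Proof of the Large Deviation Principle}\label{sec6}

We prove the two Laplace bounds and the compactness of the sublevel sets. The LDP then follows from \cite[Theorem 1.2.3]{DE}.

\subsection{The Laplace Principle upper bound}
The minimizers in \eqref{gibbs} belong to controls with $J_\e\le2\|F\|_\infty$. By Theorem \ref{main1}, every sequence $\e\to0$ has a subsequence along which
\[
\liminf\big(-\e\log\ex\,e^{-F(X)/\e}\big)\ge\ex\big[F(\phi)+I(h,P)\big]\ge\inf(F+S).
\]
This is the upper bound.

\subsection{The Laplace Principle lower bound}
By \eqref{gibbs}, the lower bound is a consequence of the next statement.

\begin{prop}\label{recover}
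For every viable $(\phi,h,P)$ there are controls $(\Q,h,v)$, with costs $J_\e=\e\cR(\Q|\pr)$, such that $X\to\phi$ in $\Q$-probability and $\limsup_{\e\to0}J_\e\le I(h,P)$.
\end{prop}

Both $\Lambda$ and $\mathcal A$ are affine in $v$. Replacing $v$ by its conditional mean given $(t,y)$ therefore preserves viability and does not increase the cost. So we assume that each $P_t$ has the form $\nu(dy)\delta_{u(y)}(dv)$. Let $\mathcal I(x)$ be the set of probability measures of this form that have finite second moments and satisfy $\int\mathcal A_{x,u(y)}\psi(y)\,\nu(dy)=0$ for all $\psi\in C_c^\infty(\cY)$.

A \emph{feedback} is a Borel function $u:[0,T]\times\cY\to\cU$ such that, for some $\ell\in L^2[0,T]$,
\[
|u(t,y)|\le\ell(t)(1+|y|),\qquad|u(t,y)-u(t,y')|\le\ell(t)(1+|y|+|y'|)|y-y'|.
\]
For a feedback $u$ and a deterministic step path $\chi$, the equation
\begin{equation}\label{frozen}
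d\xi=\eta^{-1}\big[f+\gamma_\e(g+\tau\,u(t,\xi))\big](\chi_t,\xi)\,dt+\eta^{-1/2}\tau(\chi_t,\xi)\,dW,\qquad\xi_0=y_0,
\end{equation}
has a unique strong solution. Put $\hat P^\e=dt\,\delta_{(\xi_t,u(t,\xi_t))}$.

\begin{lem}\label{realize}
There are step paths $\chi^\e\to\phi$, uniformly, and feedbacks $u^\e$ such that $\mathcal W_2(\hat P^\e,P)\to0$ in probability.
\end{lem}

\begin{proof}
Divide $[0,T]$ into equal intervals $I_j=[t_j,t_{j+1})$ and choose $s_j\in I_j$ uniformly at random. For $w\in L^1[0,T]$ we have $\ex\|\sum_jw(s_j)\mathbf 1_{I_j}-w\|_{L^1}\to0$ as the mesh vanishes. Apply this to $w(t)=\int\psi\,dP_t$, for $\psi=|y|^2+|v|^2$ and for a countable convergence-determining family of bounded continuous $\psi$. We find partitions and points $s_j$ for which $\pi_j:=P_{s_j}$ lies in $\mathcal I(x_j)$, where $x_j:=\phi_{s_j}$, and for which
\[
\chi=\sum_jx_j\mathbf 1_{I_j}\qquad\text{and}\qquad P'=\sum_j\mathbf 1_{I_j}\,dt\otimes\pi_j
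\]
are arbitrarily close to $\phi$ and $P$. By a diagonal argument it suffices to realize $P'$ with this fixed $\chi$. For the same reason we may first perturb each $\pi_j=\nu_j\delta_{u_j}$ by an arbitrarily small amount in $\mathcal W_2$.

\smallskip\noindent\textbf{Regime 1.} By Theorem \ref{super} and uniqueness for \eqref{ref}, $\nu_j$ is invariant for that diffusion. Thus $\nu_j=\mu_{x_j}$, and $u_j$ is unconstrained. We may assume that $u_j$ is bounded and Lipschitz, and we take $u^\e(t,\cdot)=u_j$ on $I_j$.

It\^o's formula for $|\xi|^4$ and \eqref{diss} give $\ex\int_0^T|\xi|^4dt\le C$. So the measures $\hat P^\e$ are tight for $\mathcal W_2$. The computation \eqref{itopsi} shows that every limit has $y$-marginal $\mu_{x_j}$ at almost every $t\in I_j$. It is also carried by $\{v=u_j(y)\}$ at those times. Hence the limit is $P'$.

\smallskip\noindent\textbf{Regime 2.} The substitution $u\mapsto(\gamma/\gamma_\e)u+(\gamma/\gamma_\e-1)\tau^+g$ turns $\gamma_\e$ into $\gamma$ in \eqref{frozen} and does not affect the limit. So we assume $\gamma_\e=\gamma$.

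Fix $j$ and drop it from the notation. For $r\in(0,1)$ let
\[
\nu'=(1-r)\nu+r\mu_x,\qquad\alpha=(1-r)\frac{d\nu}{d\nu'}\in[0,1],\qquad u'=\alpha u .
\]
Then $\nu'\delta_{u'}\in\mathcal I(x)$. As $r\to0$ we have $\alpha\to1$ $\nu$-almost everywhere, and
\[
r\int|u'|^2d\mu_x=(1-r)\int\alpha(1-\alpha)|u|^2d\nu\to0 .
\]
Thus $\nu'\delta_{u'}\to\pi$ in $\mathcal W_2$, and we may assume $\nu\ge r\mu_x$. In particular $u\in L^2(\mu_x)$.

Let $\mathsf P_y$ be the law of $(z,W)$ in \eqref{ref} with $z_0=y$. Let $\mathcal E$ be the stochastic exponential of $\gamma\int u(z)\cdot dW$. Theorem \ref{super} gives a weak solution of
\[
d\hat z=[f_\gamma+\gamma\tau u](x,\hat z)\,ds+\tau(x,\hat z)\,dW
\]
on $[0,L]$ with all marginals $\nu$. In particular $\int_0^L|u(\hat z)|^2ds<\infty$ almost surely. Remove the drift $\gamma\tau u$ by Girsanov's theorem up to the time at which this integral reaches $k$, use uniqueness for \eqref{ref}, and let $k\to\infty$. For every Borel $G\ge0$ this gives
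\begin{equation}\label{tilt}
\ex\,G(\hat z)=\mathsf E_\nu\Big[G(z)\,\mathcal E_L\,;\ \int_0^L|u(z_s)|^2ds<\infty\Big].
\end{equation}
Taking $G$ to depend only on $z_L$ shows that $\nu\ll\mu_x$, so $\nu\sim\mu_x$. Since $u\in L^2(\mu_x)$, the integral in \eqref{tilt} is finite $\mathsf P_\nu$-almost surely.

It follows that $\mathcal E$ is a strictly positive martingale under $\mathsf P_y$ for almost every $y$. Because $\mathcal E$ is a multiplicative functional, the tilted laws $\mathcal E\,\mathsf P_y$ define a Markov process. By \eqref{tilt} it has invariant measure $\nu$. Its transition probabilities are equivalent to $\nu$, so it is ergodic.

Now use the control $0$ on $[0,\eta]$, and the control $u_j$ on the rest of each $I_j$, defining the law of $\xi$ by this tilting. The law of $\xi_\eta$ is absolutely continuous and does not depend on $\e$. Suppose that the laws of $\xi$ at the start of one piece are absolutely continuous with respect to $\nu_j$, uniformly in $\e$. Then the path laws on this piece are uniformly absolutely continuous with respect to the stationary ones.

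This has two consequences. By the ergodic theorem, the averages of any function in $L^1(\nu_j)$ over subintervals of $I_j$ converge in probability. Also, the laws at the end of the piece are uniformly absolutely continuous with respect to $\nu_j$, and so with respect to $\nu_{j+1}\sim\nu_j$. By induction, $\mathcal W_2(\hat P^\e,P')\to0$ in probability.

It remains to obtain feedbacks. For fixed $\e$, take bounded Lipschitz functions $u_j^i\to u_j$ in $L^2(\mu_{x_j})$. Under the uncontrolled law, the integral of $|u_j^i-u_j|^2(\xi)$ over each piece tends to zero in probability. Hence the Girsanov densities converge in probability. They all have mean one, so they converge in $L^1$. It suffices to take $i=i(\e)$ large enough.

\smallskip\noindent\textbf{Regime 3.} Fix $j$ again and suppress $x=x_j$. We first approximate $\pi$ by the occupation measure of a closed curve, as in Ma\~n\'e's theory of holonomic measures \cite{Ma}.

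By Theorem \ref{super} there is a random curve on $[0,L]$ with $\dot z=g(z)+\tau(z)u(z)$ and all marginals $\nu$. Take independent copies $z^1,\dots,z^N$ and join them cyclically by straight segments, each traversed in unit time. Put $\omega=u(z)$ on the copies and $\omega=\tau^+(z)(\dot z-g(z))$ on the segments. This gives a periodic pair $(z,\omega)$, with $\omega$ locally square integrable, such that
\[
\dot z=g(z)+\tau(z)\omega .
\]
Consider its normalized occupation measure over one period, and let $N\to\infty$. By the strong law of large numbers, the part coming from the copies converges, with second moments, to $\frac L{L+1}\pi$. The segments have mass $1/(L+1)$, and their contribution to the second moment is at most
\[
\frac C{N(L+1)}\sum_{i=1}^N\big(1+|z_0^i|^2+|z^i_L|^2\big)\longrightarrow\frac{C}{L+1}\Big(1+2\int|y|^2d\nu\Big).
\]
We may therefore assume that each $\pi_j$ is the occupation measure of a deterministic periodic pair.

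On $I_j$ let $(z_t^\e,\omega^\e_t)$ be this pair at time $(t-t_j)\gamma_\e/\eta$. Since $\eta/\gamma_\e=\sqrt{\e\eta}\to0$, the measures $dt\,\delta_{(z^\e_t,\omega^\e_t)}$ converge to $P'$ in $\mathcal W_2$. Define the feedback
\[
u^\e(t,y)=\omega_t^\e+\tau^+(y)\big[(\tau(z_t^\e)-\tau(y))\omega_t^\e+g(z_t^\e)-g(y)-(y-z_t^\e)-\gamma_\e^{-1}f(y)\big].
\]
On $I_j$ the difference $D=\xi-z^\e$ solves $dD=-(\gamma_\e/\eta)D\,dt+\eta^{-1/2}\tau(\xi)\,dW$. The curves are bounded, so induction on $j$ gives
\[
\ex|D_t|^2\le Ce^{-2(t-t_j)\gamma_\e/\eta}+C\gamma_\e^{-1},\qquad t\in I_j .
\]
Moreover $|u^\e(t,\xi_t)-\omega_t^\e|\le C(1+|\omega^\e_t|)|D_t|+C\gamma_\e^{-1}$. Since $\omega$ is deterministic and periodic,
\[
\ex\int_0^T\big(|\xi_t-z_t^\e|^2+|u^\e(t,\xi_t)-\omega_t^\e|^2\big)dt\le C\big(\sqrt{\e\eta}+\gamma_\e^{-1}\big)\to0 .
\]
This completes the proof.
\end{proof}

\begin{proof}[Proof of Proposition \ref{recover}]
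Take $\chi=\chi^\e$ and $u^\e$ from Lemma \ref{realize}. Let $\kappa\ge0$ be a constant to be chosen. On the original probability space, let $\xi$ solve \eqref{frozen} with $dW$ replaced by $dW-\e^{-1/2}v\,dt$, where $u_t=u^\e(t,\xi_t)$, $D=Y-\xi$, and
\[
v=\mathbf 1_{[0,\zeta]}\Big(u+\tau^+(X,Y)\big[(\tau(\chi,\xi)-\tau(X,Y))u+g(\chi,\xi)-g(X,Y)-\kappa D\big]\Big).
\]
Here $\zeta$ is the first time $t$, capped at $T$, at which
\[
|X_t-\phi_t|\ge1,\quad\text{or}\quad\int_0^t|D|^2ds\ge1,\quad\text{or}\quad\int_0^t(|\xi|^2+|u|^2)\,ds\ge M_2(P)+1 .
\]
The process $(X,Y)$ is given. So, before and after $\zeta$, this is an equation for $\xi$ whose coefficients are adapted, locally Lipschitz and of linear growth. It has a unique solution.

Put $\Delta=|X-\chi|+|D|$. On $[0,\zeta]$,
\begin{equation}\label{vu}
|v-u|\le C\big(|u|(1\wedge\Delta)+\Delta\big).
\end{equation}
Thus $\|v\|_{L^2}\le C$, and $(h,v)$ defines a control with $J_\e=\e\cR(\Q|\pr)\le C$. Under $\Q$ the process $\xi$ solves \eqref{frozen} driven by $\tW$, so Lemma \ref{realize} applies to it.

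On $[0,\zeta]$ the choice of $v$ gives
\[
dD=\eta^{-1}\big[f(X,Y)-f(\chi,\xi)-\kappa\gamma_\e D\big]dt+\eta^{-1/2}\big[\tau(X,Y)-\tau(\chi,\xi)\big]d\tW,\qquad D_0=0 .
\]
If $\gamma=0$, take $\kappa=0$. Under (a) we then have $D=0$ on $[0,\zeta]$. Under (b), the drift of $\eta|D|^2$ is at most $-c_0|D|^2+C|X-\chi|^2$. If $\gamma>0$, the same bound on the drift holds for $\kappa$ large enough. In every case,
\begin{equation}\label{track}
\ex_\Q\int_0^{t\wedge\zeta}\Delta_s^2\,ds\le C\,\ex_\Q\int_0^{t\wedge\zeta}|X_s-\chi_s|^2ds .
\end{equation}

By Proposition \ref{tight} and Lemma \ref{cont}, both $X-\Phi(X,h,P^\e)$ and $\phi-\Phi(\chi,h,\hat P^\e)$ tend to zero uniformly, in probability. By \eqref{vu}, the time derivatives of the two functionals differ on $[0,\zeta]$ by at most
\[
C\big(1+|\xi|+|u|+|\dot h|\big)\Delta .
\]
The factor in front of $\Delta$ is bounded in $L^2[0,\zeta]$ by a constant. Let $e(t)=\ex_\Q\sup_{s\le t\wedge\zeta}|X_s-\phi_s|^2$. The supremum is at most $1$, so the two errors that vanish in probability contribute $o(1)$. The Cauchy--Schwarz inequality and \eqref{track} give
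\[
e(t)\le o(1)+C\int_0^te(s)\,ds .
\]
Therefore $e(T)\to0$ and $\ex_\Q\int_0^\zeta\Delta^2ds\to0$. Since also $M_2(\hat P^\e)\to M_2(P)$ in probability, we get $\Q(\zeta=T)\to1$ and $X\to\phi$.

Finally, \eqref{vu} gives for every $L>0$
\[
\int_0^\zeta|v-u|^2dt\le C(1+L^2)\int_0^\zeta\Delta^2dt+C\int_0^T|u|^2\mathbf 1_{\{|u|>L\}}dt .
\]
Let $\e\to0$ and then $L\to\infty$. The convergence of $\hat P^\e$ in $\mathcal W_2$ shows that the left side tends to zero in probability. Thus $\|v\|^2_{L^2}\to\int|v|^2dP$ in probability, and $J_\e\to I(h,P)$ by bounded convergence.
\end{proof}

\subsection{Compactness of sublevel sets}
Let $S(\phi^i)\le N$ for all $i$. By Proposition \ref{recover} there are $\e_i\to0$ and controls with cost at most $N+1/i$ such that $\Q(\|X-\phi^i\|_\infty>1/i)\le1/i$. By Theorem \ref{main1}, a subsequence of $(X,h,P^{\e_i})$ converges in law to a viable triple $(\phi,h,P)$ with $\ex I(h,P)\le N$. Along it the deterministic paths $\phi^i$ also converge in law to $\phi$. So $\phi$ is deterministic, $\phi^i\to\phi$, and $S(\phi)\le N$. This completes the proof of Theorem \ref{main2}.\qed

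\subsection{On the recurrence assumption}
\begin{proof}[Proof of Proposition \ref{fail}]
In both examples $f(y)=-y$, $\tau=1$, $b=\sigma_1=\sigma_2=0$ and $x_0=y_0=0$.

(i) Take $g=2y$ and $c=y$. Then $X_T=\sqrt\eta\int_0^T(e^{(T-s)/\eta}-1)\,dW_s$ is Gaussian, with variance tending to infinity. An LDP with a good rate function would give $\pr(|X_T|\ge R)\to0$ for some $R$, which is false.

(ii) Take $g=1$ and $c(y)=\sin\log(1+y^2)$. Then
\[
Y_t=\gamma_\e(1-e^{-t/\eta})+O_t,\qquad O_t=\eta^{-1/2}\int_0^te^{-(t-s)/\eta}\,dW_s .
\]
We have $\ex\|O\|_{L^2}^2\le T/2$, and the convolution defining $O$ has operator norm at most $\sqrt\eta$ on $L^2$. Gaussian concentration gives, for $r>0$,
\[
\pr\big(\|O\|_{L^2}\ge\sqrt T+r\gamma_\e\big)\le e^{-r^2/(2\e)} .
\]
Since $|c|\le1$ and $|c'(y)|\le C/(1+|y|)$, we have $|c(y)-c(\gamma_\e)|\le C|y-\gamma_\e|/\gamma_\e$ for all $y$. Hence
\[
|X_T-Tc(\gamma_\e)|\le C\eta+C\|O\|_{L^2}/\gamma_\e .
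\]
Along a sequence with $c(\gamma_\e)=-1$ we get $\pr(X_T\le-T/2)\to1$. An LDP would force the rate function to have infimum zero on the closed set $\{\phi_T\le-T/2\}$. Its lower bound would then give $\e\log\pr(X_T<0)\to0$. But along a sequence with $c(\gamma_\e)=1$ we have $\pr(X_T<0)\le e^{-c_0/\e}$.
\end{proof}

\section{Comparison of the regimes}\label{sec7}

In Regime 1, \eqref{stat} says exactly that the $y$-marginal of $P_t$ is $\mu_{\phi_t}$. Denote averages under $\mu_x$ by a bar, and put $Q=\sigma_2+\nabla_y\Psi\,\tau$. Then $S(\phi)$ is the infimum of $\frac12\|h\|_{\cH}^2+\frac12\int_0^T\int|u(t,y)|^2\mu_{\phi_t}(dy)\,dt$ subject to $\phi_0=x_0$ and
\[
\dot\phi_t=\overline{c+\nabla_y\Psi\,g}\,(\phi_t)+\bar\sigma_1(\phi_t)\dot h_t+\int Q(\phi_t,y)u(t,y)\,\mu_{\phi_t}(dy).
\]
For the model of \cite{GG} this is the rate function in their Lemma 6.1(ii).

In Regimes 2 and 3 the control can change the measure under which $\sigma_1$ is averaged. Consider the scalar system with $f=g=-y$, $\tau=1$, $\sigma_1=y$, $b=c=\sigma_2=0$ and $x_0=0$. In Regime 1, $\bar\sigma_1=0$, so $S$ is infinite except at the zero path.

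Now let $\gamma>0$ and put $a_t=\int y\,dP_t$. Applying \eqref{stat} to cutoffs of $\psi(y)=y$ gives $\int v\,dP_t=(1+\gamma^{-1})a_t$. For given $a_t$, a constant $v$ attains the bound from Jensen's inequality. So for absolutely continuous $\phi$ with $\phi_0=0$,
\[
S(\phi)=\inf_{\dot\phi=a\dot h}\tfrac12\Big(\|h\|^2_{\cH}+(1+\gamma^{-1})^2\|a\|^2_{L^2}\Big)=(1+\gamma^{-1})\inf_{\dot\phi=a\dot h}\|a\|_{L^2}\|h\|_{\cH}.
\]
Thus a fractional noise whose coefficient averages to zero still produces deviations at speed $1/\e$. In this example their cost is homogeneous of degree one.

\section{Conclusions and future work}\label{sec8}

For the model of \cite{GG}, the LDP holds for all $H>1/2$ and all $\gamma\in[0,\infty]$ once the leading fast drift is recurrent, and it can fail otherwise. Two questions are not answered here. First, in Regime 1 with $f$ or $\tau$ depending on $x$, we have used the contractivity in Condition \ref{C3}(b). We do not know whether ellipticity and recurrence suffice for Lipschitz coefficients. Second, our estimates do not cover $H<1/2$, where the Young integral is unavailable and \eqref{pq} cannot hold.

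\appendix
\section{Appendix}\label{app}

\begin{lem}\label{gauss}
(i) Closed balls of $\cH$ are compact subsets of $H_0^1$.

(ii) Let $B$ be an fBm, let $B^j$ be its piecewise linear interpolation at level $j$, and let $\psi\in L^2$ be deterministic. Then $G^j(\psi)=\int_0^\cdot\psi\,d(B^{j+1}-B^j)$ satisfies
\[
\pr\Big([G^j(\psi)]_p>Cr\,2^{-j(H-1/2)}\|\psi\|_{L^2}\Big)\le e^{-r^2},\qquad r\ge1 .
\]
\end{lem}

\begin{proof}
It suffices to treat scalar functions. The variance of $\int\psi\,dB$ is
\[
\|\psi\|^2_{\mathfrak H}=H(2H-1)\iint\psi_s\psi_t|t-s|^{2H-2}\,ds\,dt\le C\|\psi\|_{L^2}^2 .
\]
Let $\Pi_j$ average over the dyadic intervals $I_i$ of length $l=T2^{-j}$. We claim that
\begin{equation}\label{proj}
\|\psi-\Pi_j\psi\|_{\mathfrak H}\le C2^{-j(H-1/2)}\|\psi\|_{L^2}.
\end{equation}
Put $w=\psi-\Pi_j\psi$ and $w_i=\|w\|_{L^2(I_i)}$. If $|i-i'|\le1$, Schur's test bounds the contribution of $I_i\times I_{i'}$ to $\|w\|_{\mathfrak H}^2$ by $Cl^{2H-1}w_iw_{i'}$. If $|i-i'|\ge2$, we may subtract a constant from the kernel, because $w$ has mean zero on $I_i$. The oscillation of the kernel on this square is at most $Cl^{2H-2}|i-i'|^{2H-3}$. So the contribution is at most $Cl^{2H-1}|i-i'|^{2H-3}w_iw_{i'}$. Since $2H-3<-1$, summation proves \eqref{proj}.

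(i) For $h\in\cH$ and step functions $\psi$ we have $|\int\psi\,dh|\le\|h\|_{\cH}\|\psi\|_{\mathfrak H}$. By duality and \eqref{proj},
\[
\|\dot h\|_{L^2}\le C\|h\|_{\cH},\qquad\|\dot h-\Pi_j\dot h\|_{L^2}\le C2^{-j(H-1/2)}\|h\|_{\cH}.
\]
The embedding $\cH\subset H_0^1$ is thus a norm limit of finite-rank operators. Closed balls of $\cH$ are weakly compact, so (i) follows.

(ii) The increment of $G^j(\psi)$ over $[s,t]$ equals $\int(\Pi_{j+1}-\Pi_j)(\psi\mathbf 1_{[s,t]})\,dB$. By \eqref{proj} its variance is at most $C2^{-j(2H-1)}\int_s^t|\psi|^2$. Normalize $\|\psi\|_{L^2}=1$ and use $\int_0^t|\psi|^2$ as the new time variable. This does not change the $p$-variation. Since $1/p<1/2$, Kolmogorov's criterion gives $\ex[G^j(\psi)]_p^2\le C2^{-j(2H-1)}$. The tail bound follows from Gaussian concentration for seminorms.
\end{proof}

\begin{lem}\label{var}
Let $\delta>0$ and $z_t=z_0+\delta^{-1}\int_0^t\beta_s\,ds+\delta^{-1/2}N_t$, with $N$ continuous. Then
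\[
\sqrt\delta\,[z]_{p,t}\le2\big(\|z\|_{L^2[0,t]}+\|\beta\|_{L^2[0,t]}+[N]_{p,t}\big).
\]
\end{lem}

\begin{proof}
If $0\le s-r\le\delta$, the Cauchy--Schwarz inequality gives $\sqrt\delta\,|z_s-z_r|\le\|\beta\|_{L^2[r,s]}+|N_s-N_r|$. If $s-r>\delta$, choose points in $[r,r+\delta]$ and in $[s-\delta,s]$ at which $\sqrt\delta\,|z|\le\|z\|_{L^2[r,s]}$. Compare $z_r$ and $z_s$ with the values at these points. In both cases
\[
\sqrt\delta\,|z_s-z_r|\le2\Big(\|z\|_{L^2[r,s]}+\|\beta\|_{L^2[r,s]}+\operatorname*{osc}_{[r,s]}N\Big).
\]
Take the $\ell^p$ norm over a partition of $[0,t]$ and use $p\ge2$.
\end{proof}

\end{document}
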